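# Optimal Bounds for Out-of-Distribution Unitary Learning from Biased Ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** If a model reproduces an unknown unitary with error $\epsilon$ on one ensemble of states, how badly can it fail on another? Favre, Angrisani and Holmes recently bounded this worst case for expressive training ensembles and small biases. We show that a semidefinite program determines it within a factor of three, for all pairs of mixed-state ensembles, all $\epsilon$ and all dimensions. Some constant loss is unavoidable for efficient methods unless P = NP, although the best purely multiplicative guarantee can be found exactly. We also derive the optimal bound in terms of bias and expressivity alone, whose error floor is quadratic rather than linear in the biases. Finally, we reduce generalization between biased product ensembles to quantum hypothesis testing. This gives the exact asymptotic overhead and a sharp threshold at the relative entropy of the average states.

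## I. Introduction

A model of quantum dynamics is usually trained on states that are cheap to prepare and then applied to others. In-distribution bounds control the effect of having finitely many training states [1], but not the change of ensemble. For unitaries, that change costs only a constant factor between locally scrambling ensembles [2, 3]. Favre, Angrisani and Holmes [4] extended the comparison to arbitrary ensembles. Their main theorem has a multiplicative term set by the *expressivity* of the training ensemble and an additive term set by the *biases* of both ensembles. Their tight comparisons require unbiased ensembles with jointly diagonalizable moments, or a spectral bound that happens to be attained by a unitary. Their main theorem also ceases to apply to large tensor powers of any biased pure-state training ensemble.

Gate certification raises related questions. It is known which states identify a unitary [5], and spectral gaps give fidelity bounds for balanced probes [6, 7]. Mayer and Knill [8] bound the process fidelity of an arbitrary channel by a semidefinite program (SDP). Lin and Li [9] give loss-transfer bounds from finite weighted sets of pure probes to the Haar-average infidelity of an arbitrary channel. These works certify the process or Haar-average fidelity. Moreover, optimizing over all channels can be far too pessimistic for unitary models, since the error can scale as $\sqrt\epsilon$ for probes that identify the unitary [8].

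In this work we characterize the worst-case testing risk of unitary models without assumptions on either ensemble. We first replace the main bound of Ref. [4] by the best possible bound in the same parameters (Theorem 1). We then show that an SDP is tight within a factor of three for each individual pair of ensembles (Theorem 2). The key step rounds an SDP solution to one unitary, keeping a third of the testing risk without increasing the training risk. It combines the random-sign method of Ref. [10] with a fourth-moment estimate of the kind used for noncommutative Khintchine and Grothendieck inequalities [11, 12].

We then treat strongly biased ensembles. When the training ensemble identifies the unitary, what limits generalization is the mismatch between the two ensembles' averages, together with a gap that is stable under tensor products (Theorem 3). This determines the behavior of biased product ensembles (Theorem 4).

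## II. Background

Let $U$ be the target and $V$ the model, both unitary on $n$ qubits. Write $d=2^n$ and $W=V^\dagger U$. As in Ref. [4], the risk on a distribution $\mathcal P$ of possibly mixed states is

$$R_{\mathcal P}(W)=\tfrac12\,\mathbb E_{\rho\sim\mathcal P}\|U\rho U^\dagger-V\rho V^\dagger\|_2^2\in[0,1].$$

Subscripts "train" and "test" refer to the two ensembles. One seeks $\alpha,\beta\ge0$ such that

$$R_{\rm test}(W)\le\alpha R_{\rm train}(W)+\beta\quad\text{for all unitaries }W.\tag{1}$$

Every such guarantee, and every nonlinear one, is an upper bound on the *worst-case testing risk*

$$\Lambda(\epsilon):=\max\{R_{\rm test}(W):W\text{ unitary},\ R_{\rm train}(W)\le\epsilon\}.$$

With the bias $\nu$ and expressivity $\eta$ recalled below, Theorem 1 of Ref. [4] states that if $\eta_{\rm train}>0$, then

$$\Lambda(\epsilon)\le\frac{\epsilon}{\eta_{\rm train}}+b,\qquad b:=\frac{\nu_{\rm train}}{\eta_{\rm train}}+\nu_{\rm test}.\tag{2}$$

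## III. Preliminaries

*The risk as a commutator norm.* By unitary invariance of the norm, the risk is the value at $X=W$ of

$$R(X):=\tfrac12\,\mathbb E\|[X,\rho]\|_2^2=\langle\!\langle X|L|X\rangle\!\rangle,\qquad L:=\tfrac12\,\mathbb E\big[(\rho\otimes I-I\otimes\rho^{\mathsf T})^2\big].$$

Here $|X\rangle\!\rangle$ is the vectorization of $X$. We use this definition for every matrix $X$. Set

$$\tau:=\mathbb E[\rho^2],\qquad\bar\gamma:=\operatorname{Tr}\tau,\qquad m(X,X'):=\mathbb E\operatorname{Tr}(X^\dagger\rho X'\rho),$$

and $m(X):=m(X,X)$. For pure inputs, $\tau$ is the average state and $\bar\gamma=1$. Expanding the commutator gives

$$R(X)=\operatorname{Tr}(\tau X^\dagger X)-m(X)\quad\text{for normal }X.\tag{3}$$

*Bias and expressivity.* Let $\mathcal B$ be the set of traceless matrices $B$ with $\|B\|_2^2=d$. The parameters of Ref. [4] are

$$\nu=\sqrt{d\operatorname{Tr}\tau^2-\bar\gamma^2}=\max_{B\in\mathcal B}|\operatorname{Tr}(\tau B)|,\qquad\eta=\bar\gamma-\max_{B\in\mathcal B}m(B).$$

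One always has $\eta<1$ [4]. Cauchy–Schwarz for $m$ also gives $\eta\le\bar\gamma-\nu^2/\bar\gamma\le1-\nu^2$.

*Relative expressivity.* We call an ensemble *irreducible* if only scalars commute with all states in its support. This is the condition for zero risk to identify the unitary [5]. For $\tau\succ0$, put $\langle X,X'\rangle_\tau=\operatorname{Tr}(X^\dagger\tau^{1/2}X'\tau^{1/2})$ and define

$$g:=1-\max_{X\ne0,\ \operatorname{Tr}(\tau X)=0}\frac{m(X)}{\langle X,X\rangle_\tau}.$$

This measures spread relative to the ensemble's own average, and equals $\eta/\bar\gamma$ when $\nu=0$. An ensemble is irreducible exactly when $\tau\succ0$ and $g>0$, and tensor powers leave $g$ unchanged (Lemma C.1). The weighted inner product and the tensorization argument come from the theory of maximal correlation [13–15].

*Single-qubit example.* Let $\mathcal P_+$ be uniform on $\{|0\rangle,|+\rangle,|y+\rangle\}$, and let $\boldsymbol a=(1,1,1)/\sqrt3$. Then $\tau=(I+\boldsymbol a\cdot\boldsymbol\sigma/\sqrt3)/2$. The centered operator $\boldsymbol a\cdot\boldsymbol\sigma-I/\sqrt3$ has zero expectation in all three states. Each Pauli direction perpendicular to $\boldsymbol a$ has $m=1/3$ and squared $\tau$-norm $\sqrt{2/3}$. Hence $g=1-1/\sqrt6$.

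## IV. Unitary Learning

We first give a closed-form bound, then a characterization that is tight for every pair of ensembles. We then specialize to strongly biased and product ensembles.

### A. Optimal expressivity and bias dependent bound

**Theorem 1 (Optimal bias–expressivity guarantee).** *Consider arbitrary mixed-state ensembles with $\eta:=\eta_{\rm train}>0$. For $0\le\epsilon<\eta$,*

$$\Lambda(\epsilon)\le F(\epsilon):=1-\frac{(1-\nu_{\rm test}\,t)_+^2}{1+t^2},\qquad t:=\frac{\nu_{\rm train}+\sqrt{\nu_{\rm train}^2+\epsilon(\eta-\epsilon)}}{\eta-\epsilon},$$

*where $x_+=\max\{x,0\}$. With $b$ as in Eq. (2),*

$$F(\epsilon)\le\min\Big\{\frac\epsilon\eta+b,\ \Big(\sqrt{\epsilon/\eta}+2b\Big)^2\Big\}.\tag{4}$$

*Moreover, fix any $0<\eta<1$, $0\le\nu_{\rm train}\le\sqrt{1-\eta}$ and $\nu_{\rm test}\ge0$. For a dense set of the $\epsilon$ with $F(\epsilon)<1$, there are pure-state ensembles with exactly these parameters for which $\Lambda(\epsilon)=F(\epsilon)$.*

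See Appendix B.3 for the proof. The first term in Eq. (4) recovers Eq. (2). The second shows that perfect training leaves a testing risk of at most $4b^2$, where Eq. (2) allows $b$. Wherever $F$ is nontrivial, no continuous bound depending only on these parameters and $\epsilon$ can improve on it.

### B. Tight bounds for arbitrary ensembles

Three numbers cannot describe every pair of ensembles, and Theorem 1 still needs $\eta_{\rm train}>0$. We therefore optimize over finite families of Hermitian matrices:

$$\Gamma(\epsilon):=\max\Big\{\sum_jR_{\rm test}(H_j):\ \sum_jH_j^2=I,\ \ \sum_jR_{\rm train}(H_j)\le\epsilon\Big\}.\tag{5}$$

If $h_j$ is the real vector of Pauli coefficients of $H_j$, all three sums are linear in $J=\sum_jh_jh_j^{\mathsf T}\succeq0$. Thus Eq. (5) is an SDP in a $d^2\times d^2$ matrix.

**Theorem 2 (Universal tight guarantee).** *For all mixed-state training and testing ensembles, all $n$ and all $\epsilon\ge0$,*

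$$\tfrac13\,\Gamma(\epsilon)\le\Lambda(\epsilon)\le\Gamma(\epsilon).$$

*If $m_{\rm train}$ and $m_{\rm test}$ are diagonal in the Pauli basis, then $\Lambda=\Gamma$.*

The proof is in Appendix B.2. No valid bound, for any pair of ensembles, can beat $\Gamma$ by more than a factor of three. We also have $\Gamma\le F$ whenever Theorem 1 applies. The exact case contains the setting of Theorem 2 of Ref. [4], where we now obtain the whole curve rather than its initial slope.

For pure inputs, the $H_j$ are Kraus operators of a unital channel, and the risk sums are its average infidelities. Equation (5) is thus a unital analogue of the program in Ref. [8]. The new point is that a single unitary nearly attains its value.

The proof also describes all guarantees of the form (1). Call $(\alpha,\beta)$ *certified* if some Hermitian $Y$ with $\operatorname{Tr}Y\le\beta$ satisfies

$$R_{\rm test}(H)\le\alpha R_{\rm train}(H)+\operatorname{Tr}(YH^2)\quad\text{for all Hermitian }H.\tag{6}$$

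**Corollary 1 (All linear guarantees).** *Let $\alpha,\beta\ge0$.*

1. *Equation (1) holds with $\beta=0$ if and only if $L_{\rm test}\preceq\alpha L_{\rm train}$.*
2. *Every certified pair satisfies Eq. (1). Conversely, if $(\alpha,\beta)$ satisfies Eq. (1), then $\big(\frac{\alpha}{1-\delta},\frac{\beta}{\delta(1-\delta)}\big)$ is certified for every $\delta\in(0,1)$.*

We write $\kappa$ for the least $\alpha$ in part 1. It is finite exactly when every operator commuting with the training states also commutes with the testing states. Part 1 is elementary. It extends the gap bounds of Refs. [4, 6, 7], and its proof uses the local expansion that also underlies the Fisher-information approach of Ref. [16].

### C. Strongly biased ensembles

For irreducible ensembles, $\Lambda$ has a simpler description. Define the hypothesis-testing function

$$T(x):=\max\{\operatorname{Tr}(\tau_{\rm test}E):\ 0\preceq E\preceq I,\ \operatorname{Tr}(\tau_{\rm train}E)\le x\}.$$

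Let $\lambda$ be the least number with $\tau_{\rm test}\preceq\lambda\tau_{\rm train}$.

**Theorem 3 (Hypothesis-testing guarantee).** *If the training ensemble is irreducible, then for every testing ensemble,*

$$\Lambda(\epsilon)\le4\,T\Big(\frac{\epsilon}{4g_{\rm train}}\Big)\le\frac{\lambda}{g_{\rm train}}\,\epsilon.$$

*If the testing ensemble is also irreducible, then*

$$\Lambda(\epsilon)\ge\frac34\,g_{\rm test}\Big(1-\frac{\|\tau_{\rm test}\|_\infty}{\bar\gamma_{\rm test}}\Big)T(\epsilon).$$

The proof is in Appendix C. If $\tau_{\rm test}=\tau_{\rm train}$, we get $R_{\rm test}\le R_{\rm train}/g_{\rm train}$, however large the common bias is. For example, training on $\mathcal P_+^{\otimes k}$ gives $R_{\rm test}\le1.7R_{\rm train}$ for every $k$ and every pure-state testing ensemble with the same average state, entangled or not. Equation (2) does not apply to this example for $k\ge3$, because $\nu_{\rm train}^2=(4/3)^k-1>1$.

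### D. Biased product states

Let $\Lambda_k$, $T_k$ and $\kappa_k$ refer to the $k$-th tensor powers of two fixed irreducible ensembles. Since $g$ does not depend on $k$, and $T_k(cx)\le\max\{1,c\}T_k(x)$, Theorem 3 gives

$$\Lambda_k(\epsilon)=\Theta\big(T_k(\epsilon)\big)$$

with constants independent of $k$ and $\epsilon$. For pure inputs we can be more precise.

**Theorem 4 (Product overhead and threshold).** *Take two irreducible pure-state ensembles, and let $D=\operatorname{Tr}[\tau_{\rm test}(\ln\tau_{\rm test}-\ln\tau_{\rm train})]$.*

1. *If their average states agree, then $\kappa_k\le1/g_{\rm train}$ for all $k$. Otherwise $\lambda>1$ and $\kappa_k=(1+o(1))\lambda^k$.*
2. *As $k\to\infty$, $\Lambda_k(e^{-ka})\to0$ if $a>D$, and $\Lambda_k(e^{-ka})\to1$ if $0\le a<D$.*

This is also proved in Appendix C. Reference [4] shows that $\mathcal P_+$ and the single-qubit Haar ensemble have identical risks. Their tensor powers behave very differently. Transfer from $\mathcal P_+^{\otimes k}$ to product-Haar states has optimal overhead

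$$\kappa_k=(1+o(1))\Big(\frac{3+\sqrt3}{2}\Big)^k.$$

The worst-case testing risk switches from one to zero as the training risk crosses $(2/3)^{k/2}$ on the exponential scale.

## V. A no-go result

One might hope for an efficiently computable exact formula in Theorem 2. Unless P = NP, there is none (see Appendix D).

**Proposition 1 (Hardness of the optimal guarantee).** *There is a constant $\zeta>0$ such that it is NP-hard to distinguish $\Lambda(0)=1$ from $\Lambda(0)\le1-\zeta$. This holds for uniform ensembles on lists of pure states given as explicit $d\times d$ density matrices.*

## VI. Discussion

The question of which risk comparisons hold for all unitaries is answered exactly for multiplicative bounds, and within a factor of three in general. The answer also clarifies the role of bias. A bias shared by both ensembles forces no additive error. For irreducible product ensembles, a mismatch costs as much as the two averages can be distinguished.

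Since Theorem 2 has no hypotheses, it applies to the empirical distribution of a finite data set. The SDP is polynomial in $d$ and therefore exponential in $n$, whereas Theorem 4 needs only single-block quantities. We do not know the best constant in Theorem 2. Our guarantees concern unitary targets, and the channel separations of Ref. [4] are unaffected.

# Appendix

## Appendix A: Preliminaries

We use the following facts throughout.

**Lemma A.1 (Properties of the risk).**

1. *$\sqrt R$ is a seminorm and $R(X+zI)=R(X)$. For Hermitian $H_1,H_2$, we have $R(H_1+iH_2)=R(H_1)+R(H_2)$.*
2. *The form $m$ is positive semidefinite, with $m(I,X)=\operatorname{Tr}(\tau X)$. Hence $R(X)\le\operatorname{Tr}(\tau X^\dagger X)$ for normal $X$.*
3. *Let $\tau\succ0$ and let $X$ be normal. Then $\langle X,X\rangle_\tau\le\operatorname{Tr}(\tau X^\dagger X)$. If also $\operatorname{Tr}(\tau X)=0$, then $R(X)\ge g\operatorname{Tr}(\tau X^\dagger X)$.*
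4. *Replacing Hermitian $H_j$ by $\sum_lO_{jl}H_l$, with $O$ real orthogonal, preserves $\sum_jH_j^2$ and $\sum_jR(H_j)$.*

*Proof.* (1) The first two claims follow from the definition. The commutators $[H_j,\rho]$ are anti-Hermitian, so their inner products are real and the cross term vanishes.

(2) We have $m(X)=\mathbb E\|\rho^{1/2}X\rho^{1/2}\|_2^2$. Now use Eq. (3).

(3) In an eigenbasis of $\tau$,

$$\langle X,X\rangle_\tau=\sum_{p,q}\sqrt{\tau_p\tau_q}\,|X_{pq}|^2\le\sum_{p,q}\frac{\tau_p+\tau_q}{2}|X_{pq}|^2=\operatorname{Tr}(\tau X^\dagger X).$$

For the second claim, insert $m(X)\le(1-g)\langle X,X\rangle_\tau$ in Eq. (3).

(4) Expand the sums and use $O^{\mathsf T}O=I$. ∎

## Appendix B: General framework

### 1. Rounding to a unitary

**Lemma B.1 (Rounding).** *Let $H_j$ be Hermitian with $\sum_jH_j^2=I$, and let $0<u\le1$. There is a unitary $W$ with*

$$R_{\rm train}(W)\le u^2\sum_jR_{\rm train}(H_j),\qquad R_{\rm test}(W)\ge\frac{\sin^2(\sqrt3\,u)}{3}\sum_jR_{\rm test}(H_j).$$

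*Intuition.* We exponentiate a random signed sum $G$ of the $H_j$. Its operator norm may grow with $d$. However, the eigenvalue differences that contribute to the risk have bounded mean square.

*Proof.* **Training risk.** Let $A_j=[H_j,\cdot\,]$, which is self-adjoint for the Hilbert–Schmidt inner product. The matrix with entries $\mathbb E_{\rm train}\langle A_j\rho,A_l\rho\rangle$ is real symmetric. By Lemma A.1(4), we may assume it is diagonal.

Let $G=\sum_j\xi_jH_j$ with independent uniform signs $\xi_j$. Then

$$R_{\rm train}(G)=\sum_jR_{\rm train}(H_j)\ \text{ for every }\xi,\qquad\mathbb E_\xi R_{\rm test}(G)=\sum_jR_{\rm test}(H_j).$$

Work in an eigenbasis of $G$, and let $x_{pq}$ be the difference between its $p$-th and $q$-th eigenvalues. Put $f(v)=\sin^2(\sqrt v)/v$, with $f(0)=1$. For either ensemble,

$$R(G)=\frac12\,\mathbb E_\rho\sum_{p,q}x_{pq}^2|\rho_{pq}|^2,\qquad R(e^{iuG})=\frac{u^2}{2}\,\mathbb E_\rho\sum_{p,q}f\Big(\frac{u^2x_{pq}^2}{4}\Big)x_{pq}^2|\rho_{pq}|^2.\tag{7}$$

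Since $f\le1$, the unitary $W=e^{iuG}$ satisfies the training bound for every $\xi$.

**Fourth moment.** For every matrix $X$,

$$\sum_j\|A_jX\|_2^2\le2\sum_j\big(\|H_jX\|_2^2+\|XH_j\|_2^2\big)=4\|X\|_2^2.$$

Thus $N=\sum_jA_j^2$ satisfies $0\preceq N\preceq4$, and so $N^2\preceq4N$. We have

$$[G,[G,\rho]]=N\rho+\sum_{j<l}\xi_j\xi_l(A_jA_l+A_lA_j)\rho.$$

The sign monomials are orthonormal. Therefore

$$\begin{aligned}\mathbb E_\xi\|[G,[G,\rho]]\|_2^2&=\|N\rho\|_2^2+\sum_{j<l}\|(A_jA_l+A_lA_j)\rho\|_2^2\\&\le4\langle\rho,N\rho\rangle+2\sum_{j,l}\|A_jA_l\rho\|_2^2\\&\le12\sum_l\|A_l\rho\|_2^2=12\,\mathbb E_\xi\|[G,\rho]\|_2^2.\end{aligned}\tag{8}$$

**Testing risk.** Assume $\sum_jR_{\rm test}(H_j)>0$, since otherwise there is nothing to prove. Define

$$\phi(v)=\prod_{l\ge1}\Big(1-\frac{v}{l^2\pi^2}\Big)_+^2,\qquad v\ge0.$$

Each factor is nonnegative, nonincreasing and convex. These three properties together survive products and pointwise limits, so $\phi$ has them. By Euler's sine product, $\phi=f$ on $[0,\pi^2]$. Beyond $\pi^2$ we have $\phi=0\le f$.

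Draw $\rho$ from the testing ensemble, weight $(\xi,\rho,p,q)$ by $x_{pq}^2|\rho_{pq}|^2$, and normalize to a probability measure. By Eq. (8), the mean of $x_{pq}^2$ under this measure is at most $12$. Equation (7) and Jensen's inequality give

$$\mathbb E_\xi R_{\rm test}(e^{iuG})\ge u^2\phi(3u^2)\,\mathbb E_\xi R_{\rm test}(G)=\frac{\sin^2(\sqrt3\,u)}{3}\sum_jR_{\rm test}(H_j).$$

Some choice of signs attains at least this average. ∎

### 2. Tight bounds

*Proof of Theorem 2.* Write a unitary as $W=H_1+iH_2$ with $H_1,H_2$ Hermitian. Then $H_1^2+H_2^2=(W^\dagger W+WW^\dagger)/2=I$, so Lemma A.1(1) gives $\Lambda\le\Gamma$. Applying Lemma B.1 to an optimal family with $u=\pi/(2\sqrt3)<1$ gives $\Lambda\ge\Gamma/3$.

Suppose both forms $m$ are Pauli-diagonal. Then both $\tau$ are multiples of $I$, and Eq. (3) gives $R(\sum_Ph_PP)=\sum_Ph_P^2R(P)$ for real $h_P$. A feasible family therefore has risks $\sum_Pw_PR(P)$, where $w_P=\sum_jh_{jP}^2$ is a probability vector.

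Maximize over all probability vectors satisfying the training constraint. This linear program has an optimum supported on at most two Paulis $P,P'$. The matrix $\sqrt{w_P}\,P+\omega\sqrt{w_{P'}}\,P'$ is unitary if we take $\omega=i$ when they commute and $\omega=1$ when they anticommute. It has the same two risks, so $\Lambda\ge\Gamma$. ∎

*Proof of Corollary 1.* (1) The matrix inequality clearly implies the risk bound. Conversely, apply the risk bound to $e^{iuH}$, divide by $u^2$ and let $u\to0$. By Eq. (7), $R_{\rm test}(H)\le\alpha R_{\rm train}(H)$ for all Hermitian $H$. Lemma A.1(1) extends this to all matrices.

(2) Summing Eq. (6) over the two Hermitian parts of $W$ gives Eq. (1). For the converse, use Lemma B.1 with $u^2=\delta$. Since $\sin^2x\ge x^2-x^4/3$, every Hermitian family with $\sum_jH_j^2=I$ satisfies

$$\delta(1-\delta)\sum_jR_{\rm test}(H_j)\le\alpha\delta\sum_jR_{\rm train}(H_j)+\beta.$$

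Put $\alpha'=\alpha/(1-\delta)$. The maximum of $\sum_j[R_{\rm test}(H_j)-\alpha'R_{\rm train}(H_j)]$ over these families is then at most $\beta/[\delta(1-\delta)]$.

The dual of this SDP minimizes $\operatorname{Tr}Y$ subject to Eq. (6) with $\alpha'$. The family $\{P/d\}$ of all rescaled Paulis is feasible and has $J\succ0$. By Slater's theorem, the dual optimum is attained and equals the primal one. ∎

### 3. The optimal bias–expressivity bound

*Proof of Theorem 1.* **Upper bound.** We show $\Gamma(\epsilon)\le F(\epsilon)$. Take a family feasible for Eq. (5). By Lemma A.1(4), we may assume $\operatorname{Tr}H_1\ge0$ and $\operatorname{Tr}H_j=0$ for $j\ge2$. Write

$$H_1=cI+s_1B_1,\qquad H_j=s_jB_j\quad(j\ge2),$$

with $c,s_j\ge0$ and $B_j\in\mathcal B$. With $s=(\sum_js_j^2)^{1/2}$, we have $c^2+s^2=1$. For either ensemble, $\sum_jR(H_j)=\bar\gamma-\sum_jm(H_j)$.

For the training ensemble, $\sum_jm(H_j)\le c^2\bar\gamma+2cs\nu+s^2(\bar\gamma-\eta)$. Hence

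$$\eta s^2-2\nu_{\rm train}cs\le\epsilon.\tag{9}$$

As $\epsilon<\eta$, we have $c>0$. The ratio $x=s/c$ satisfies $(\eta-\epsilon)x^2-2\nu_{\rm train}x-\epsilon\le0$, so $x\le t$.

For the testing ensemble, Cauchy–Schwarz gives

$$\sum_jm(H_j)\ge m(H_1)\ge\frac{|m(I,H_1)|^2}{\bar\gamma}\ge\frac{(\bar\gamma c-\nu s)_+^2}{\bar\gamma}.$$

The continuous function $\gamma\mapsto\gamma-(\gamma c-\nu s)_+^2/\gamma$ equals $\gamma$ when $\gamma c\le\nu s$, and $\gamma s^2+2\nu cs-\nu^2s^2/\gamma$ otherwise. It is therefore nondecreasing. Since $\bar\gamma\le1$,

$$\sum_jR_{\rm test}(H_j)\le1-(c-\nu_{\rm test}s)_+^2=1-\frac{(1-\nu_{\rm test}x)_+^2}{1+x^2}\le F(\epsilon).$$

**Equation (4).** From now on, let $c=(1+t^2)^{-1/2}$ and $s=tc$, so that Eq. (9) is an equality. Set

$$v:=s^2+2\nu_{\rm test}cs=\epsilon/\eta+2bcs.$$

If $c\ge\nu_{\rm test}s$, then $F=v-\nu_{\rm test}^2s^2$. Otherwise $v\ge s^2+2c^2\ge1=F$. So $F\le v$ in both cases.

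The inequality $2cs\le1$ gives the first bound. The inequality $cs\le\sqrt v$ gives $\sqrt v\le b+\sqrt{b^2+\epsilon/\eta}\le2b+\sqrt{\epsilon/\eta}$, which is the second.

**Attainment.** On $(0,\eta)$, the map $\epsilon\mapsto c\in(0,1)$ is continuous. It is injective because Eq. (9) is an equality. Thus $c$ is a dyadic rational for a dense set of $\epsilon$. Fix such an $\epsilon$ with $F(\epsilon)<1$.

For large $n$, choose complementary projectors $\Pi_\pm$ of ranks $d_\pm=d(1\pm c)/2$. Put $W=\Pi_+-\Pi_-$ and $B=(W-cI)/s\in\mathcal B$. Given a random variable $y\in[-1,1]$, consider

$$|\psi\rangle=\sqrt{\tfrac{1+y}2}\,|\psi_+\rangle+\sqrt{\tfrac{1-y}2}\,|\psi_-\rangle,$$

where the $\psi_\pm$ are Haar-random in the ranges of $\Pi_\pm$, independently of each other and of $y$. With $z=(y-c)/s$, direct calculation gives

$$\langle\psi|W|\psi\rangle=y,\qquad\langle\psi|B|\psi\rangle=z,\qquad\mathbb E\big[\,|\psi\rangle\langle\psi|\ \big|\ y\,\big]=\frac{I+zB}{d}.$$

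Hence $R(W)=1-\mathbb Ey^2$, $\nu=|\mathbb Ez|$ and $m(B)=\mathbb Ez^2$.

If $B'\in\mathcal B$ is orthogonal to $B$, its two diagonal blocks are traceless. Then $m(B,B')=0$. Cauchy–Schwarz and the Haar second moments give

$$m(B')\le\sum_{p,q\in\{+,-\}}\mathbb E|\langle\psi_p|B'|\psi_q\rangle|^2\le\sum_{p,q}\frac{\|\Pi_pB'\Pi_q\|_2^2}{d_pd_q}\le\frac{d}{d_-^2}.$$

This tends to zero as $n$ grows. If $\mathbb Ez^2>0$, the expressivity is therefore exactly $1-\mathbb Ez^2$ for large $n$.

For training, take $y=\pm\sqrt{1-\epsilon}$ with mean $c+s\nu_{\rm train}$. This is possible because

$$1-\epsilon-(c+s\nu_{\rm train})^2=s^2(1-\eta-\nu_{\rm train}^2)\ge0.$$

Then $\mathbb Ez=\nu_{\rm train}$, $\mathbb Ez^2=1-\eta$ and $R_{\rm train}(W)=\epsilon$.

For testing, take the constant $y=c-s\nu_{\rm test}$, which is positive because $F(\epsilon)<1$. The bias is $\nu_{\rm test}$ and $R_{\rm test}(W)=F(\epsilon)$. ∎

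## Appendix C: Biased and product distributions

**Lemma C.1 (Relative expressivity).** *An ensemble is irreducible if and only if $\tau\succ0$ and $g>0$. In that case all its tensor powers have the same $g$.*

*Proof.* If $\tau\succ0$ and $g>0$, Lemma A.1(3) shows that every Hermitian operator of zero risk is scalar. This is irreducibility.

Conversely, suppose the ensemble is irreducible. The projector onto $\ker\tau$ annihilates almost every $\rho$, so it is zero and $\tau\succ0$. Define

$$\Phi(X)=\tau^{-1/2}\,\mathbb E[\rho X\rho]\,\tau^{-1/2},\qquad\text{so that}\qquad m(X,X')=\langle X,\Phi(X')\rangle_\tau.$$

The map $\Phi$ is self-adjoint and positive semidefinite for $\langle\cdot,\cdot\rangle_\tau$. It is also unital and completely positive, hence contractive in operator norm. Its eigenvalues thus lie in $[0,1]$. The largest one on $\mathcal V=\{X:\operatorname{Tr}(\tau X)=0\}$, the orthogonal complement of $I$, is $1-g$. To prove $g>0$, we show that all fixed points are scalar.

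Let $\Phi(X)=X$ and put $\hat X=\tau^{-1/2}X\tau^{1/2}$. Then $m(\hat X,X)=\langle\hat X,X\rangle_\tau=\operatorname{Tr}(\tau X^\dagger X)$, so

$$\mathbb E\|X\rho-\rho\hat X\|_2^2=2\operatorname{Tr}(\tau X^\dagger X)-2\operatorname{Re}m(\hat X,X)=0.$$

Thus $X\rho=\rho\hat X$ almost surely. It follows that $\mathbb E[\rho\hat X\rho]=X\tau$, which means that $\hat X$ is also fixed.

The map $X\mapsto\hat X$ is diagonalizable with positive eigenvalues. The fixed space is therefore spanned by nonzero matrices satisfying $X\rho=a\rho X$ almost surely, for some constant $a>0$. For such an $X$, the matrix $X^\dagger X$ commutes with almost every $\rho$. It is thus a nonzero scalar, and $X$ is invertible. Taking the trace of $X\rho X^{-1}=a\rho$ gives $a=1$. Hence $X$ is scalar.

Finally, the $k$-th tensor power has map $\Phi^{\otimes k}$, whose second-largest eigenvalue is again $1-g$. ∎

*Proof of Theorem 3.* For a unitary $W$, let $z=\operatorname{Tr}(\tau_{\rm train}W)/\bar\gamma_{\rm train}$ and $X=W-zI$. Then $X$ is normal. Since $|z|\le1$, the operator $E=X^\dagger X/4$ satisfies $0\preceq E\preceq I$. Lemma A.1 gives

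$$R_{\rm train}(W)\ge4g_{\rm train}\operatorname{Tr}(\tau_{\rm train}E),\qquad R_{\rm test}(W)\le4\operatorname{Tr}(\tau_{\rm test}E).$$

Together with $T(x)\le\lambda x$, these prove the upper bounds.

For the lower bound, let $E=\sum_je_j|j\rangle\langle j|$ attain $T(\epsilon)$. Choose $\theta_j$ with $2-2\cos\theta_j=e_j$, so that $\sin^2\theta_j\ge3e_j/4$. With independent uniform signs $\xi_j$, set $W=\sum_je^{i\xi_j\theta_j}|j\rangle\langle j|$. Since $(W-I)^\dagger(W-I)=E$, we always have $R_{\rm train}(W)\le\epsilon$.

Let $H=\sum_j\xi_j\sin\theta_j|j\rangle\langle j|$ and $q_j=\langle j|\tau_{\rm test}|j\rangle$. Centering $H$ and using Lemma A.1,

$$R_{\rm test}(W)\ge R_{\rm test}(H)\ge g_{\rm test}\Big[\operatorname{Tr}(\tau_{\rm test}H^2)-\frac{(\operatorname{Tr}\tau_{\rm test}H)^2}{\bar\gamma_{\rm test}}\Big].$$

The average of the bracket over the signs is

$$\sum_jq_j\sin^2\theta_j\Big(1-\frac{q_j}{\bar\gamma_{\rm test}}\Big)\ge\frac34\Big(1-\frac{\|\tau_{\rm test}\|_\infty}{\bar\gamma_{\rm test}}\Big)T(\epsilon).$$

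Some choice of signs attains at least this value. ∎

*Proof of Theorem 4, part 1.* The case of equal averages follows from Theorem 3 and Lemma C.1. Otherwise $\lambda>1$, because both averages have trace one. By Corollary 1, $\kappa_k$ is the supremum of $R_{\rm test}(H)/R_{\rm train}(H)$ over non-scalar Hermitian $H$ on $k$ blocks.

For the lower bound, choose a rank-one projector $\Pi$ on one block with

$$q:=\operatorname{Tr}(\tau_{\rm test}\Pi)=\lambda\operatorname{Tr}(\tau_{\rm train}\Pi)>0.$$

Irreducibility and Eq. (3) give $m_{\rm test}(\Pi)<q$. The operator $\Pi^{\otimes k}$ has testing risk $q^k-m_{\rm test}(\Pi)^k$ and training risk at most $(q/\lambda)^k$. Hence $\kappa_k\ge(1-o(1))\lambda^k$.

For the upper bound, let $\tau$, $g$ and $\mathcal V$ refer to one training block. Use the Efron–Stein decomposition $H=\sum_{S\subseteq[k]}H_S$. Here $H_S$ lies in the tensor product of $\mathcal V$ on the blocks in $S$ and $\mathbb CI$ on the others. Each $H_S$ is Hermitian, and we may discard the scalar $H_\emptyset$.

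On one block, $I$ is orthogonal to $\mathcal V$ for both forms $\operatorname{Tr}(\tau X^\dagger X')$ and $m_{\rm train}$. Both forms are multiplicative under tensor products, so distinct $H_S$ are orthogonal for both. Put $w_S=\operatorname{Tr}(\tau^{\otimes k}H_S^2)$. The spectrum of $\Phi^{\otimes k}$ and Lemma A.1(3) give $m_{\rm train}(H_S)\le(1-g)^{|S|}w_S$. Therefore

$$R_{\rm train}(H)\ge\sum_{S\ne\emptyset}\big(1-(1-g)^{|S|}\big)w_S.$$

Fix $\ell\ge1$ and let $H_>=\sum_{|S|>\ell}H_S$. Then

$$R_{\rm test}(H_>)\le\lambda^k\sum_{|S|>\ell}w_S\le\frac{\lambda^kR_{\rm train}(H)}{1-(1-g)^\ell}.$$

There are at most $(k+1)^\ell$ remaining terms. Each acts on at most $\ell$ blocks, so $R_{\rm test}(H_S)\le\lambda^\ell w_S\le\lambda^\ell R_{\rm train}(H)/g$. The triangle inequality for $\sqrt{R_{\rm test}}$ yields

$$\sqrt{\kappa_k}\le\frac{\lambda^{k/2}}{\sqrt{1-(1-g)^\ell}}+(k+1)^\ell\sqrt{\lambda^\ell/g}.$$

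Divide by $\lambda^{k/2}$, let $k\to\infty$, and then let $\ell\to\infty$. ∎

*Proof of Theorem 4, part 2.* The quantum Stein lemma [17, 18] states that, for every $\delta\in(0,1)$,

$$-\frac1k\ln\min\big\{\operatorname{Tr}(\tau_{\rm train}^{\otimes k}E):0\preceq E\preceq I,\ \operatorname{Tr}(\tau_{\rm test}^{\otimes k}E)\ge1-\delta\big\}\longrightarrow D.$$

For any constant $C>0$, it follows that $T_k(Ce^{-ka})$ tends to zero if $a>D$ and to one if $a<D$. Theorem 3 now settles the case $a>D$.

For $a<D$, let $E$ attain $T_k(e^{-ka}/8)$. Let $\Pi$ be its spectral projector for $[1/2,1]$, so that $\Pi\preceq2E$ and $I-\Pi\preceq2(I-E)$. Then

$$\operatorname{Tr}(\tau_{\rm train}^{\otimes k}\Pi)\le e^{-ka}/4,\qquad\operatorname{Tr}(\tau_{\rm test}^{\otimes k}\Pi)\to1.$$

The rank $r$ of $\Pi$ tends to infinity, since $\|\tau_{\rm test}\|_\infty<1$.

Let $W$ be the identity on $\ker\Pi$ and Haar-random on the range of $\Pi$. As $(W-I)^\dagger(W-I)\preceq4\Pi$, we always have $R_{\rm train}(W)\le e^{-ka}$. For each unit vector $\psi$,

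$$\mathbb E_W|\langle\psi|W|\psi\rangle|^2=\langle\psi|(I-\Pi)|\psi\rangle^2+\frac{\langle\psi|\Pi|\psi\rangle^2}{r}\le\langle\psi|(I-\Pi)|\psi\rangle+\frac1r.$$

Averaging over testing states gives $\Lambda_k(e^{-ka})\ge\operatorname{Tr}(\tau_{\rm test}^{\otimes k}\Pi)-1/r\to1$. ∎

## Appendix D: Negative result

*Proof of Proposition 1.* There is a constant $\zeta_0>0$ for which it is NP-hard to distinguish 3-colorable graphs from graphs in which every 3-coloring leaves at least a fraction $\zeta_0$ of the edges monochromatic [19].

Given a graph, take one basis vector for each vertex and each edge, and pad the dimension to the next power of two. Train on the uniform distribution over this basis. Zero training risk then means that $W$ is diagonal, with entries $z_j$ of modulus one. Test on $(|u\rangle+|v\rangle+|e\rangle)/\sqrt3$ for a uniformly random edge $e=uv$. Then

$$1-R_{\rm test}(W)=\tfrac19\,\mathbb E_e|z_u+z_v+z_e|^2.$$

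If the graph is 3-colorable, use the cube roots of unity as colors and give each edge the root missing from its endpoints. This shows $\Lambda(0)=1$.

Conversely, given the $z_j$, color the vertices by cutting the unit circle into three equal arcs at a uniformly random offset. If $\theta\in[0,\pi]$ is the angle between $z_u$ and $z_v$, the edge is monochromatic with probability $(1-3\theta/(2\pi))_+$. Concavity of $\cos(\theta/2)$ on $[0,2\pi/3]$ gives

$$\Big(1-\frac{3\theta}{2\pi}\Big)_+\le\big(2\cos(\theta/2)-1\big)_+=\big(|z_u+z_v|-1\big)_+\le|z_u+z_v+z_e|.$$

For graphs of the second kind, averaging over edges yields $\zeta_0\le3\sqrt{1-R_{\rm test}(W)}$. Hence $\Lambda(0)\le1-\zeta_0^2/9$, and we may take $\zeta=\zeta_0^2/9$. ∎
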